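\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
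\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Proper discontinuity for cluster modular groups]
{Proper discontinuity for cluster modular groups:\\
a counterexample and a universal substitute}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be the cluster modular group of a skew-symmetrizable seed, and let $\cA$ be the
positive real part of its cluster variety. We show that the action of $\Gamma$ on $\cA$ need not be
properly discontinuous: in every rank $n\ge4$ there is an element of infinite order with a fixed point.
Hence the hypothesis on the seed in Ishibashi's characterization of periodic elements cannot be removed.

On the other hand, we prove for every seed that
\[
 \sum_{\gamma\in\Gamma}\vol(L\cap\gamma L)^s<\infty
\]
for all compact $L\subset\cA$, with $s$ depending only on $\dim\cA$, and that $\Gamma$ acts properly
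discontinuously on an explicit open subset of a power of $\cA$.
We deduce that every cluster modular group has finite rational cohomological dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $(\bx,B)$ be a skew-symmetrizable seed with $m$ variables, some of which may be frozen.
Fock and Goncharov \cite{FG09} attach to it a countable group $\Gamma$, the \emph{cluster modular group},
and two contractible manifolds $\cA$ and $\cX$ on which $\Gamma$ acts. These are the positive real parts
of the two cluster varieties. They are related by an equivariant map $\cA\to\cX$, whose image is denoted by $\cU$.
The logarithms of the variables of any cluster identify $\cA$ with $\R^m$.
We call these identifications \emph{charts}. They all induce the same volume on $\cA$.

For the seed of a triangulated surface, $\cA$ is Penner's decorated Teichm\"uller space \cite{Pen87}
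and $\Gamma$ is the mapping class group, up to finite groups. In this case the action is properly discontinuous:
\begin{equation}\label{eq:proper}
 \text{for every compact $L\subset\cA$, the set $\{\gamma\in\Gamma:L\cap\gamma L\ne\emptyset\}$ is finite.}
\end{equation}
This is what makes the quotient an orbifold. It also implies that the rational cohomological dimension
$\cd_\Q\Gamma$ is finite. The analogy between cluster varieties and Teichm\"uller spaces raises the question
whether \eqref{eq:proper} holds for every seed.

The question enters the Nielsen--Thurston theory for cluster modular groups developed by Ishibashi \cite{Ish19}.
He proved that for an arbitrary seed, an element of finite order has fixed points in $\cA$ and in $\cX$.
(See \cite{Ish26} for further work on fixed points.) The converse,
\begin{equation}\label{eq:converse}
 \text{an element of $\Gamma$ with a fixed point in $\cA$ or in $\cX$ has finite order,}
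\end{equation}
is obtained in \cite[Theorem 2.2]{Ish19} only for the seeds which are called there \emph{of Teichm\"uller type}.
These include the seeds of finite type and those coming from surfaces.
The general case of \eqref{eq:proper} and \eqref{eq:converse} is not decided there. Both turn out to be false.

\begin{theorem}[Proposition \ref{prop:example}]\label{thm:negative}
For every $n\ge4$ there is a connected quiver with $n$ vertices, none of them frozen, whose cluster modular group
contains an element of infinite order fixing a point in each of $\cA$, $\cU$ and $\cX$.
In particular, none of the three actions is properly discontinuous, and the seed is not of Teichm\"uller type.
\end{theorem}

The examples are elementary. They belong to the family of mutation-periodic quivers of Fordy and Marsh \cite{FM11},
and we only observe that a suitable choice of exponents gives the associated recurrence a constant positive solution.
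Most of the paper concerns what remains of \eqref{eq:proper} when nothing is assumed about the seed.

Call a tuple $(p_0,p_1,\dots,p_r)\in\cA^{r+1}$ \emph{enclosing} if, in some chart, $p_0$ is an interior point of
the convex hull of $p_1,\dots,p_r$. The enclosing tuples form a $\Gamma$-invariant open set $\Omega_r$,
which is nonempty for $r>m$.

\begin{theorem}[Corollaries \ref{cor:volume} and \ref{cor:proper}, Theorem \ref{thm:cd}]\label{thm:positive}
The following hold for every skew-symmetrizable seed with $m$ variables.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:vol}
There is $s>0$, depending only on $m$, such that $\sum_{\gamma\in\Gamma}\vol(L\cap\gamma L)^s<\infty$
for every compact $L\subset\cA$.
\item\label{it:prop}
The group $\Gamma$ acts properly discontinuously on $\Omega_r$ for every $r$.
\item\label{it:cd}
$\cd_\Q\Gamma\le4m^2+2m+1$.
\end{enumerate}
\end{theorem}

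No reddening sequence, rank condition or finiteness of the mutation class is required.
Part \ref{it:vol} gives a form of \eqref{eq:converse} that is valid for all seeds: an element of $\Gamma$ has finite order
if and only if it has a \emph{Lyapunov stable} fixed point in $\cA$ (Corollary \ref{cor:periodic}).

Here is an outline of the argument.
By Laurent positivity \cite{LS15,GHKK18}, a cluster variable $z$ and a point of $\cA$ determine a probability measure
on the exponents of $z$. Its mean and covariance are the gradient and the Hessian of $\log z$.
This is the familiar calculus of exponential families, and it shows in particular that $\log z$ is convex.
Positive Laurent expansions are also used to study the action on $\cA$ in \cite{Ish26}.

We combine this with the proper Laurent monomial property, which was established in order to prove the linear independence
of cluster monomials \cite{CKLP13,GHKK18,CL20}. If $z$ is different from the coordinate $x_i$, then the measure gives
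no weight to the exponent of $x_i$. Since exponents are integral, the $2$-jet of a nontrivial element of $\Gamma$
stays at a definite distance from the $2$-jets of translations, \emph{at every point} (Proposition \ref{prop:gap}).
So only polynomially many elements have a $2$-jet of given size at a given point.
An element that moves an enclosing tuple a bounded distance has bounded $2$-jet near the enclosed point, and
\ref{it:vol} and \ref{it:prop} follow. This last step is modelled on H.~Cartan's proof that the automorphism group
of a bounded domain acts properly, with convexity in place of the Cauchy estimates.

Part \ref{it:cd} needs a further argument, because we do not know that $\Omega_r$ is contractible.
We use Bott's vanishing theorem for foliations \cite{Bot70} to show that every rational homology class of $\Gamma$
comes from the equivariant homology of $\Omega_{4m+1}$.

Parts \ref{it:vol} and \ref{it:prop} are statements about $\cA$. They carry over to $\cX$ when $B$ is square and
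nonsingular, since $\cA\to\cX$ is then an isomorphism. They fail for $\cU$ in general (Remark \ref{rem:somos}).
We do not know whether they hold for $\cX$ for every seed.

Section \ref{sec:prelim} fixes the notation and states the two facts about cluster variables on which we rely.
The first two parts of Theorem \ref{thm:positive} are proved in Section \ref{sec:jets}, and the third in Section \ref{sec:cd}.
The examples are given in Appendix \ref{sec:example}, which is independent of these two sections.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Seeds and charts}\label{subsec:seeds}
Let $m\ge n\ge1$, and let $B=(b_{ij})$ be an integer $m\times n$ matrix whose top $n\times n$ block is skew-symmetrizable.
Let $\bx=(x_1,\dots,x_m)$ be the coordinates on $\cA=\R_{>0}^m$. The variables $x_{n+1},\dots,x_m$ are frozen.
Mutation at $k\le n$ \cite{FZ02} replaces $x_k$ by
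\begin{subequations}
\begin{equation}\label{eq:exchange}
 x_k'=x_k^{-1}\Bigl(\prod_{b_{ik}>0}x_i^{b_{ik}}+\prod_{b_{ik}<0}x_i^{-b_{ik}}\Bigr),
\end{equation}
changes the sign of the $k$-th row and column of $B$, and replaces the other entries by
\begin{equation}\label{eq:matrix}
 b'_{ij}=b_{ij}+\operatorname{sgn}(b_{ik})\max(b_{ik}b_{kj},0).
\end{equation}
\end{subequations}
A \emph{cluster} is an $m$-tuple of functions obtained from $\bx$ by mutations and permutations of $\{1,\dots,n\}$.
Thus our clusters include the frozen variables.

For each cluster $\bx'$ the map $\log\bx':\cA\to\R^m$ is a real analytic diffeomorphism, which is the chart of $\bx'$.
By \eqref{eq:exchange}, the function $\log x_k'+\log x_k$ does not depend on $x_k$.
Hence all changes of charts have Jacobian determinant $\pm1$, and Lebesgue measure defines a measure $\vol$ on $\cA$
that is independent of the chart. Convexity, in contrast, depends on the chart.

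\subsection{The cluster modular group}\label{subsec:group}
We let $\Gamma$ be the group of diffeomorphisms $\gamma$ of $\cA$ such that $(\gamma^*\bx,B)$ is obtained from $(\bx,B)$
by mutations and a permutation of $\{1,\dots,n\}$. It is countable, it permutes the clusters, and it preserves $\vol$.

In \cite{FG09} a sequence of mutations and permutations is declared trivial when it acts trivially on both $\cA$ and $\cX$.
Triviality on $\cA$ implies triviality on $\cX$ \cite{Nak21}, so this makes no difference.
If one also prescribes exchange entries between frozen indices, as in \cite{FG09,Ish19}, one obtains a subgroup of $\Gamma$.
Theorem \ref{thm:positive} passes to subgroups.

\subsection{Laurent expansions}\label{subsec:laurent}
The only input from the theory of cluster algebras is the following.

\begin{theorem}\label{thm:input}
Let $\bx$ be any cluster and let $z$ be a cluster variable.
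\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1}
We have $z=\sum_{a\in\Z^m}c_a\bx^a$, a finite sum with $c_a\in\Z_{\ge0}$.
\item\label{L2}
If $z$ does not belong to $\bx$, then every $a$ with $c_a\ne0$ has a negative coordinate.
\end{enumerate}
\end{theorem}

The Laurent property is due to Fomin and Zelevinsky \cite{FZ02}. Positivity was proved in \cite{LS15} in the
skew-symmetric case and in \cite{GHKK18} in general. Statement \ref{L2} is the proper Laurent monomial property.
See \cite{CKLP13} for the skew-symmetric case, and \cite[\S7]{GHKK18} or \cite[\S6]{CL20} for the general case.

\section{Separation of \texorpdfstring{$2$}{2}-jets}\label{sec:jets}

In this section we fix an arbitrary cluster $\bx$ and identify $\cA$ with $\R^m$ through its chart.
An element $\gamma\in\Gamma$ becomes a map $(\gamma_1,\dots,\gamma_m):\R^m\to\R^m$ with $\gamma_i=\log\gamma^*x_i$.
We write $e_1,\dots,e_m$ for the standard basis, $\lvert\cdot\rvert$ for the Euclidean norm and $\Delta$ for the Laplacian.
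The derivatives $D\gamma(p)$ and $D^2\gamma(p)$ are a linear and a bilinear map, and $\lVert\cdot\rVert$ denotes their operator norms.

\subsection{A gap at the identity}\label{subsec:gap}

\begin{observation}\label{obs:moments}
Let $z=\sum_ac_a\bx^a$ be a nonzero Laurent polynomial with nonnegative coefficients, and let $f=\log z$.
For $p\in\R^m$ put
\[
 \pi_a(p)=c_ae^{\langle a,p\rangle-f(p)}.
\]
These numbers are nonnegative and add up to $1$, and
\begin{subequations}
\begin{equation}\label{eq:mgf}
 \sum_a\pi_a(p)e^{\langle a,v\rangle}=e^{f(p+v)-f(p)},\qquad v\in\R^m.
\end{equation}
Differentiating at $v=0$, we see that the gradient of $f$ at $p$ is the mean of the measure $\pi(p)$,
and that the Hessian is its covariance matrix. In particular $f$ is convex, and for every $b\in\R^m$
\begin{equation}\label{eq:second-moment}
 \lvert\nabla f(p)-b\rvert^2+\Delta f(p)=\sum_a\pi_a(p)\lvert a-b\rvert^2.
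\end{equation}
\end{subequations}
\end{observation}

By \ref{L1}, this applies to $f=\gamma_i$ for every $\gamma\in\Gamma$ and every $i$.

\begin{proposition}[Uniform gap]\label{prop:gap}
Let $\beta\in\Gamma$, $\beta\ne1$. Then
\begin{equation}\label{eq:gap}
 \lVert D\beta(q)-1\rVert^2+m\lVert D^2\beta(q)\rVert\ge1\qquad\text{for all }q\in\R^m.
\end{equation}
\end{proposition}

\begin{proof}
Choose $i$ such that $z=\beta^*x_i$ is different from $x_i$. Then $e_i$ is not an exponent of $z$.
This is clear if $z=x_j$ for some $j\ne i$, and it follows from \ref{L2} otherwise.
Hence $\lvert a-e_i\rvert\ge1$ for every exponent $a$ of $z$, and \eqref{eq:second-moment} gives
\[
 \lvert\nabla\beta_i(q)-e_i\rvert^2+\Delta\beta_i(q)\ge1.
\]
The vector $\nabla\beta_i(q)-e_i$ is a row of $D\beta(q)-1$, and $\Delta\beta_i(q)\le m\lVert D^2\beta(q)\rVert$.
\end{proof}

\subsection{Counting jets}\label{subsec:counting}
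For $\gamma\in\Gamma$ and $p\in\R^m$ set
\[
 E(\gamma,p)=\sum_{i=1}^m\bigl(\lvert\nabla\gamma_i(p)\rvert^2+\Delta\gamma_i(p)\bigr).
\]
Suppose that $E(\gamma,p)\le R$. The Hessian of $\gamma_i$ is positive semidefinite, so its norm is at most its trace.
Moreover, the product of the singular values of $D\gamma(p)$ is $1$. Therefore
\begin{equation}\label{eq:bounds}
 \lVert D\gamma(p)\rVert\le R^{1/2},\qquad
 \lVert D\gamma(p)^{-1}\rVert\le R^{(m-1)/2},\qquad
 \lVert D^2\gamma(p)\rVert\le R.
\end{equation}
Put $d=m^2+m^3$ and $\kappa=(2m+1)d$.

\begin{lemma}\label{lem:count}
For every $p\in\R^m$ and $R\ge1$,
\[
 \#\{\gamma\in\Gamma:E(\gamma,p)\le R\}\le(9m)^dR^\kappa.
\]
\end{lemma}

\begin{proof}
Let $\eta=R^{-2m}/(4m)$. Let $\gamma,\gamma'$ belong to the set in question, and suppose that
\[
 \lVert D\gamma'-D\gamma\rVert\le\eta,\qquad\lVert D^2\gamma'-D^2\gamma\rVert\le\eta.
\]
Here the derivatives of $\gamma$ and $\gamma'$ are taken at $p$. We claim that $\gamma=\gamma'$.

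Put $\beta=\gamma'\gamma^{-1}$, and take the derivatives of $\beta$ at $q=\gamma(p)$. The chain rule for $\gamma'=\beta\gamma$ gives
\begin{align*}
 (D\beta-1)D\gamma&=D\gamma'-D\gamma,\\
 D^2\beta(D\gamma\,v,D\gamma\,w)&=(D^2\gamma'-D^2\gamma)(v,w)-(D\beta-1)D^2\gamma(v,w).
\end{align*}
By \eqref{eq:bounds} we obtain $\lVert D\beta-1\rVert\le\eta R^{(m-1)/2}\le\frac14$, and then
\[
 \lVert D^2\beta\rVert\le\bigl(\eta+\eta R^{(m+1)/2}\bigr)R^{m-1}\le2\eta R^{2m}=\frac1{2m}.
\]
The left-hand side of \eqref{eq:gap} is thus at most $\frac1{16}+\frac12$. So $\beta=1$, as claimed.

Regard the pairs $(D\gamma,D^2\gamma)$ as points of a $d$-dimensional space, normed by the maximum of the two operator norms.
They lie in the ball of radius $R$, and the points belonging to different elements are at distance more than $\eta$.
By comparing volumes, their number is at most $(1+2R/\eta)^d\le(9mR^{2m+1})^d$.
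\end{proof}

\subsection{Returns to a cube}\label{subsec:returns}
Let $C\ge1$ and $L=[-C,C]^m$. For $\gamma\in\Gamma$ write $L_\gamma=L\cap\gamma^{-1}L$.

\begin{definition}\label{def:thick}
Let $0<\delta\le1$. We say that $\gamma$ is a \emph{$\delta$-thick return} to $L$ if there is a point $q\in L_\gamma$ such that
the closed ball of radius $\delta$ about $q$ is contained in $\conv(L_\gamma)$.
\end{definition}

\begin{proposition}\label{prop:thick}
The number of $\delta$-thick returns to $L$ is at most $c\,\delta^{-(m+2\kappa)}$, where $c$ depends only on $m$ and $C$.
\end{proposition}

\begin{proof}
Choose a set $P\subset L$ with $O(\delta^{-m})$ elements such that every point of $L$ is within distance $\delta/2$ of $P$.
Let $\gamma$ be a $\delta$-thick return, let $q$ be as in Definition \ref{def:thick}, and take $p\in P$ with
$\lvert p-q\rvert\le\delta/2$. By Lemma \ref{lem:count}, it is enough to show that
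\begin{equation}\label{eq:energy}
 E(\gamma,p)\le8m^2e^{3C}\delta^{-2}.
\end{equation}

Fix $i$ and let $f=\gamma_i$. We have $\lvert f\rvert\le C$ on $L_\gamma$. Hence $f(q)\ge-C$ and, by convexity,
$f\le C$ on the ball of radius $\delta$ about $q$. The point $p'=q-2(p-q)$ lies in this ball and $q=\frac23p+\frac13p'$, so
\[
 f(p)\ge\tfrac12\bigl(3f(q)-f(p')\bigr)\ge-2C.
\]
Consequently $f(p+v)-f(p)\le3C$ whenever $\lvert v\rvert\le\delta/2$.
Apply \eqref{eq:mgf} with $v=\pm\frac\delta2e_j$ and use $\cosh t\ge t^2/2$. This gives
\[
 \frac{\delta^2}8\sum_a\pi_a(p)a_j^2\le\sum_a\pi_a(p)\cosh(\delta a_j/2)\le e^{3C}.
\]
Summing over $j$ and $i$, and using \eqref{eq:second-moment} with $b=0$, we get \eqref{eq:energy}.
\end{proof}

\begin{corollary}\label{cor:volume}
If $s>m+2\kappa$, then $\sum_{\gamma\in\Gamma}\vol(L\cap\gamma L)^s<\infty$ for every compact $L\subset\cA$.
\end{corollary}

\begin{proof}
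We may assume that $L=[-C,C]^m$ with $C\ge1$. Note that $\vol(L\cap\gamma L)=\vol(L_\gamma)$.

Let $0<t\le1$ and $K=\conv(L_\gamma)$. A line meets $K$ in an interval. So by Fubini's theorem, for each $j$ and each sign,
the set of $q\in K$ with $q\pm te_j\notin K$ has volume at most $t(2C)^{m-1}$. Suppose that
\[
 \vol(L_\gamma)>2mt(2C)^{m-1}.
\]
Then there is $q\in L_\gamma$ such that all the $2m$ points $q\pm te_j$ lie in $K$.
Their convex hull contains the ball of radius $t/\sqrt m$ about $q$, so $\gamma$ is a $(t/\sqrt m)$-thick return.

By Proposition \ref{prop:thick}, the number of $\gamma$ with $\vol(L_\gamma)>\varepsilon$ is therefore
$O(\varepsilon^{-(m+2\kappa)})$ as $\varepsilon\to0$. Summing over dyadic ranges of $\vol(L_\gamma)$ proves the assertion.
\end{proof}

\begin{corollary}\label{cor:proper}
For every $r$, the action of $\Gamma$ on $\Omega_r$ is properly discontinuous.
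\end{corollary}

\begin{proof}
Let $\omega,\omega'\in\Omega_r$. We need neighborhoods $U$ of $\omega$ and $U'$ of $\omega'$ such that $\gamma U\cap U'\ne\emptyset$
for only finitely many $\gamma$. The cluster $\bx$ was arbitrary, so we may assume that $\omega$ is enclosing in its chart.
Then there are $0<\delta\le1$ and a compact neighborhood $U$ of $\omega$ such that, for all $(p_0,\dots,p_r)\in U$,
the ball of radius $\delta$ about $p_0$ lies in $\conv(p_1,\dots,p_r)$.

Let $U'$ be any compact neighborhood of $\omega'$, and choose $C$ so large that $U\cup U'\subset L^{r+1}$.
If $\gamma$ maps a tuple of $U$ into $U'$, then all the entries of this tuple lie in $L_\gamma$.
Hence $\gamma$ is a $\delta$-thick return to $L$, and Proposition \ref{prop:thick} applies.
\end{proof}

\subsection{Periodic elements}\label{subsec:periodic}
A fixed point of $\gamma$ is \emph{Lyapunov stable} if each of its neighborhoods contains the forward orbits
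of all points of some smaller neighborhood.

\begin{corollary}\label{cor:periodic}
For every seed and every $\gamma\in\Gamma$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{pa}
$\gamma$ has finite order.
\item\label{pb}
$\gamma$ has a Lyapunov stable fixed point in $\cA$.
\item\label{pc}
The points of $\cA$ with relatively compact forward orbit form a set of positive volume.
\end{enumerate}
\end{corollary}

\begin{proof}
An element of finite order has a fixed point in $\cA$ by \cite[Theorem 2.2]{Ish19}, and any fixed point of such an element is stable.
So \ref{pa} implies \ref{pb}. Clearly \ref{pb} implies \ref{pc}.

Assume \ref{pc}. Then for some cube $L$ the set $\bigcap_{k\ge0}\gamma^{-k}L$ has positive volume.
Thus $\vol(L\cap\gamma^{-k}L)$ is bounded away from $0$ for $k\ge0$. By Corollary \ref{cor:volume}, $\gamma$ has only finitely many distinct powers.
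\end{proof}

\section{Cohomological dimension}\label{sec:cd}

Let $E\Gamma$ be the standard contractible free $\Gamma$-complex, whose simplices are the tuples of elements of $\Gamma$.
For a $\Gamma$-space $Y$ we write $Y_\Gamma=(E\Gamma\times Y)/\Gamma$.
A $\Q\Gamma$-module $M$ defines a local system on $B\Gamma$, and hence on each $Y_\Gamma$.
Since $\cA$ is contractible, $\cA_\Gamma\to B\Gamma$ is a homotopy equivalence.

\subsection{Characteristic classes}\label{subsec:bott}
Let $V=(T\cA)_\Gamma$. This is a real vector bundle of rank $m$ over $\cA_\Gamma$.
Bott's vanishing theorem \cite{Bot70} states that, for a smooth foliation of codimension $m$, the ring generated by the real
Pontryagin classes of the normal bundle is zero in degrees greater than $2m$. The following consequence is standard.

\begin{lemma}\label{lem:bott}
The subring of $H^*(\cA_\Gamma;\Q)$ generated by the Chern classes of $V\otimes\C$ is zero in degrees greater than $2m$.
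\end{lemma}

\begin{proof}
Rationally, this is the ring generated by the Pontryagin classes of $V$.
By Thom's theorem, $H_*(B\Gamma;\Q)$ is spanned by the images of fundamental classes of closed oriented manifolds $Z$ under maps $Z\to B\Gamma$.
Given such a map, let $\widetilde Z\to Z$ be the corresponding principal $\Gamma$-bundle.
The pullback of $\cA_\Gamma$ to $Z$ is the manifold $(\widetilde Z\times\cA)/\Gamma$, which is homotopy equivalent to $Z$.
The images of the sets $\widetilde Z\times\{p\}$ define a foliation of codimension $m$ on it, and the normal bundle is the pullback of $V$.
By Bott's theorem, the classes in question vanish on this manifold. So they pair trivially with all of $H_*(\cA_\Gamma;\Q)$.
\end{proof}

Let $F\to\cA$ be the bundle whose fiber at $p$ consists of the tuples $(w_1,\dots,w_{2m})$ that span the complex vector space
$T_p\cA\otimes\C$. The group $\Gamma$ acts on $F$ through its differentials.

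\begin{lemma}\label{lem:surjective}
For every $\Q\Gamma$-module $M$, the map $H_*(F_\Gamma;M)\to H_*(\Gamma;M)$ is surjective.
\end{lemma}

\begin{proof}
The space $F_\Gamma$ is the bundle over $\cA_\Gamma$ of surjective linear maps $\C^{2m}\to V\otimes\C$.
Choose a Hermitian metric on $V\otimes\C$. By polar decomposition, $F_\Gamma$ deformation retracts along the fibers onto the bundle
$\rho:S\to\cA_\Gamma$ of maps whose adjoint is an isometric embedding.
The fiber of $\rho$ is the compact Stiefel manifold $W=U(2m)/U(m)$, and $\rho$ is pulled back from the fibration
\[
 W\longrightarrow\Gr(m,\C^{2m})\longrightarrow BU(m).
\]
The ring $H^*(W;\Q)$ is an exterior algebra on generators of degrees $2j-1$, $m<j\le2m$, and these generators are transgressive
in this fibration \cite{Bor53}. Their transgressions are polynomials in the Chern classes, of degree $2j>2m$.
They pull back to zero on $\cA_\Gamma$ by Lemma \ref{lem:bott}.

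It follows that the generators extend to classes on $S$. A multiple of the product of these extensions is a class $\xi\in H^{\dim W}(S;\Q)$
whose integral over the fiber is $1$. The fibers of $\rho$ are closed manifolds, and they are coherently oriented because $U(m)$ is connected.
Hence there is a transfer map $\rho^!:H_k(\cA_\Gamma;M)\to H_{k+\dim W}(S;M)$, and the projection formula gives
\[
 \rho_*(\xi\cap\rho^!\alpha)=\pm\alpha,\qquad\alpha\in H_k(\cA_\Gamma;M).\qedhere
\]
\end{proof}

\subsection{From tangent vectors to enclosing tuples}\label{subsec:exp}

\begin{theorem}\label{thm:cd}
For every $\Q\Gamma$-module $M$ we have $H_k(\Gamma;M)=0$ for $k>4m^2+2m$. Consequently $\cd_\Q\Gamma\le4m^2+2m+1$.
\end{theorem}

\begin{proof}
Let $\Omega=\Omega_{4m+1}$, a manifold of dimension $m(4m+2)$, and let $k>\dim\Omega$.
By Corollary \ref{cor:proper} the action of $\Gamma$ on $\Omega$ is smooth and proper, so $\Omega$ is a $\Gamma$-CW complex with finite
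stabilizers \cite{Ill00}. Its rational cellular chain groups are then projective $\Q\Gamma$-modules, whence
\begin{equation}\label{eq:vanish}
 H_k(\Omega_\Gamma;M)=0.
\end{equation}

Let $\alpha\in H_k(\Gamma;M)$. By Lemma \ref{lem:surjective}, $\alpha$ comes from a class on a compact subset $Z\subset F_\Gamma$.
In view of \eqref{eq:vanish}, it suffices to construct a continuous map $Z\to\Omega_\Gamma$ over $B\Gamma$.

Fix a Riemannian metric $g$ on $\cA$. To the point $e\in E\Gamma$ with barycentric coordinates $(t_0,\dots,t_l)$ in the simplex
$(\sigma_0,\dots,\sigma_l)$ we attach the metric $g_e=\sum_jt_j(\sigma_j)_*g$. This assignment is $\Gamma$-equivariant.
Let $\exp^e$ denote the exponential map of $g_e$.

Given $(p,w_1,\dots,w_{2m})\in F$, let $v_1,\dots,v_{4m}\in T_p\cA$ be the real and imaginary parts of the $w_j$, and let
$v_{4m+1}=-(v_1+\dots+v_{4m})$. These vectors span $T_p\cA$ and add up to zero, so $0$ is an interior point of their convex hull.
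For $\varepsilon>0$ put
\[
 \Theta_\varepsilon(e;p,w_1,\dots,w_{2m})=
 \bigl(e;\ p,\ \exp^e_p(\varepsilon v_1),\dots,\exp^e_p(\varepsilon v_{4m+1})\bigr).
\]
This map is equivariant where it is defined. In any chart, $\exp^e_p(\varepsilon v)=p+\varepsilon v+O(\varepsilon^2)$,
uniformly for $e$ in a finite union of simplices and $(p,v)$ in a compact set.
Now $Z$ is contained in the image of $\Sigma\times F_0$, where $\Sigma$ is a finite union of simplices and $F_0\subset F$ is compact.
For small $\varepsilon$ the map $\Theta_\varepsilon$ is defined on $\Sigma\times F_0$ and takes it into $E\Gamma\times\Omega$.
By equivariance it induces the required map $Z\to\Omega_\Gamma$. Hence $\alpha=0$.

Finally, the cohomological dimension of a countable group exceeds its homological dimension by at most one \cite[Theorem 4.6]{Bie81}.
\end{proof}

\appendix

\section{An element of infinite order with a positive fixed point}\label{sec:example}

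In this appendix there are no frozen variables. Consider first the matrix
\begin{equation}\label{eq:B}
 B=\begin{pmatrix}0&2&-3&2\\-2&0&8&-3\\3&-8&0&2\\-2&3&-2&0\end{pmatrix}.
\end{equation}
By \eqref{eq:matrix}, mutation at $1$ gives
\[
 b'_{23}=2,\quad b'_{24}=-3,\quad b'_{21}=2,\quad b'_{34}=8,\quad b'_{31}=-3,\quad b'_{41}=2.
\]
This is again $B$, with the indices taken in the order $2,3,4,1$. Therefore $\Gamma$ contains the element
\[
 \varphi(x_1,x_2,x_3,x_4)=\Bigl(x_2,\ x_3,\ x_4,\ \frac{x_2^2x_4^2+x_3^3}{x_1}\Bigr).
\]

More generally, let $a_1,\dots,a_{n-1}$ be integers with $a_j=a_{n-j}$. By \cite[Theorem 6.1]{FM11} there is a skew-symmetric integer
matrix with first row $(0,a_1,\dots,a_{n-1})$ which is reproduced by mutation at $1$, followed by the reordering $2,\dots,n,1$.
For $n\ge4$ we take the first row $(0,2,-3,\dots,-3,2)$. The quiver is connected, since the vertex $1$ is joined to all the others.
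Its cluster modular group contains
\begin{equation}\label{eq:phi}
 \varphi(x_1,\dots,x_n)=\Bigl(x_2,\dots,x_n,\ \frac{x_2^2x_n^2+(x_3\cdots x_{n-1})^3}{x_1}\Bigr).
\end{equation}

\begin{proposition}\label{prop:example}
The element \eqref{eq:phi} has infinite order, and it has fixed points in $\cA$, $\cU$ and $\cX$.
\end{proposition}

\begin{proof}
The point $(t,\dots,t)\in\cA$ is fixed if and only if $t^2=t^4+t^{3(n-3)}$, that is,
\[
 t^2+t^{3n-11}=1.
\]
Since $3n-11\ge1$, this equation has a solution with $0<t<1$. For $n=4$ it is $t=(\sqrt5-1)/2$.
The image of this point under the equivariant map $\cA\to\cU\subset\cX$ is fixed as well.

Let $x_1,x_2,\dots$ be the sequence obtained by iterating $\varphi$ from $x_1=\dots=x_n=1$.
If $1\le x_k\le\dots\le x_{k+n-1}$, then
\[
 x_{k+n}>\frac{x_{k+1}^2x_{k+n-1}^2}{x_k}\ge x_{k+n-1}.
\]
By induction, the sequence is strictly increasing from $x_n$ on. So $\varphi$ has an infinite orbit.
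\end{proof}

This proves Theorem \ref{thm:negative}. By Corollary \ref{cor:periodic}, the fixed point in $\cA$ is unstable,
and almost every forward orbit of $\varphi$ is unbounded in the charts.
The matrix \eqref{eq:B} has determinant $121$, so the failure of \eqref{eq:proper} is not caused by a degeneracy of the exchange matrix.

\begin{remark}\label{rem:somos}
Corollaries \ref{cor:volume} and \ref{cor:proper} have no counterpart for $\cU$.
Take $n=4$ and the first row $(0,1,-2,1)$, which gives the Somos-4 recurrence $x_{k+4}x_k=x_{k+1}x_{k+3}+x_{k+2}^2$.
Its integrability is well known; see for instance \cite{FH14}.
The exchange matrix has rank $2$, and $\cU\simeq\R_{>0}^2$ has coordinates $v=x_1x_3/x_2^2$ and $w=x_2x_4/x_3^2$.
The shift, which has infinite order in $\Gamma$, acts by
\[
 (v,w)\longmapsto\Bigl(w,\ \frac{1+w}{vw^2}\Bigr).
\]
It preserves the proper function $vw+v^{-1}+w^{-1}+(vw)^{-1}$.
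Hence $\cU$ is exhausted by compact sets that are invariant under an infinite subgroup of $\Gamma$.
\end{remark}

\end{document}
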